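# A short proof of the graph-reduction theorem for cardinality-based hypergraph cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veldt, Benson and Kleinberg proved that a cardinality-based hypergraph $s$–$t$ cut problem is graph reducible if and only if its splitting functions are submodular. Existing proofs decompose each splitting function into a sum of basic functions. We give a proof with no decomposition. A concave function is a minimum of lines, and we write down a graph with exactly one finite cut for each line. The same argument covers the symmetric and asymmetric theorems. As a separate result, we show that this graph, combined with a clique, has the fewest auxiliary vertices of any gadget.

## 1. The theorem

Let $e$ be a hyperedge with $r\ge 2$ vertices (smaller hyperedges are never cut). A *splitting function* is a map $w:2^e\to\mathbb R_{\ge0}$ with $w(\emptyset)=w(e)=0$. It is

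- *cardinality-based* if $w(S)=g(|S|)$ for some function $g$ on $\{0,\dots,r\}$;
- *submodular* if $w(S\cap S')+w(S\cup S')\le w(S)+w(S')$ for all $S,S'\subseteq e$.

A *gadget* is a directed graph with nonnegative arc weights on $e\cup Z$, where $Z$ is a finite set of auxiliary vertices. An undirected edge counts as two opposite arcs. Write $\operatorname{cut}(T)$ for the total weight of the arcs leaving $T$. The gadget *models* $w$ if

$$
w(S)=\min_{A\subseteq Z}\operatorname{cut}(S\cup A)\qquad\text{for all }S\subseteq e. \tag{1}
$$

A set $S\cup A$ attaining this minimum is *optimal for $S$*.

As in [1], infinite weights are allowed. They are only a convenience: lowering every weight that exceeds $\max w$ to $\max w$ preserves (1).

A hypergraph $s$–$t$ cut problem is *graph reducible* if each of its splitting functions is modeled by a gadget. The theorem of Veldt, Benson and Kleinberg is therefore the following statement, applied to each hyperedge.

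**Theorem 1** ([1]). *A cardinality-based splitting function is modeled by a gadget if and only if it is submodular.*

The main theorem of [1] (Theorem 4.6) also assumes the symmetry $w(S)=w(e\setminus S)$. The asymmetric version is proved there separately (Theorem 4.8). Theorem 1 contains both.

## 2. Previous proofs and what is new

**Proofs by decomposition.** The proof in [1] first builds gadgets for the functions $\min\{|S|,|e\setminus S|,j\}$. It then inverts a matrix to express $w$ as a linear combination of them, and derives inequalities showing that the coefficients are nonnegative. The asymmetric case uses a second family of gadgets and a second matrix. Zhu and Segarra [4] extend this method to weighted vertices.

Benson, Kleinberg and Veldt [2, 3] identify sums of these gadgets with concave piecewise linear functions. They obtain $\lfloor r/2\rfloor$ auxiliary vertices, and optimality among such sums. Decompositions of this kind go back to Kohli, Ladický and Torr [5] and to Stobbe and Krause [6].

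The shortest version of this method that I know combines [1] with [6, Appendix C]. Put

$$
\kappa_j=2g(j)-g(j-1)-g(j+1)\qquad(0<j<r).
$$

One shows that $\kappa_j\ge0$, models $\min\{(r-j)k,\ j(r-k)\}$ with one auxiliary vertex, and observes that gadgets can be scaled and added. It then remains to prove

$$
g(k)=\sum_{j=1}^{r-1}\frac{\kappa_j}{r}\,\min\{(r-j)k,\ j(r-k)\}, \tag{2}
$$

by matrix inversion or by comparing second differences and boundary values.

**Lower envelopes.** In computer vision, Kohli and Kumar [7] and Gould [8] represent potentials as minima of linear functions. Gould discards redundant lines, sorts the rest, and selects a line with ordered binary variables. Enforcing such an order by infinite arcs is a device of Ishikawa [9]. I borrow these ideas.

Gould's construction gives a quadratic function with coefficients of both signs. This is then converted, up to an additive constant, into a network with a source and a sink. Definition (1) allows no source, sink or constant, so this route needs a further argument to reach Theorem 1.

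**What is new.**

1. *A direct proof of sufficiency (Section 3).* We write each line as $a|S|+b|e\setminus S|$ instead of using its slope and intercept. In these coordinates the lines are themselves the cut values of a gadget. The basic functions, identity (2) and the location of breakpoints all disappear, as does the conversion needed in the envelope approach. We never have to find the optimal side for an auxiliary vertex. The only computation is a pair of telescoping sums.

2. *The exact minimum number of auxiliary vertices over all gadgets (Section 4).* The optimality results of [2, 3] concern only sums of their basic gadgets. To my knowledge the unrestricted minimum was not known.

The finite arcs below have the same form as those of the one-vertex gadgets in [1, 3]. The simplification lies in how their weights are obtained and verified. The necessity argument is the standard one, included for completeness.

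## 3. Proof of Theorem 1

### Sufficiency

Let $w(S)=g(|S|)$ be submodular.

**The lines.** Two $k$-sets with $k-1$ common elements give $2g(k)\ge g(k-1)+g(k+1)$ for $0<k<r$. So $g$ is concave, and hence is the minimum of the lines through consecutive points of its graph. (Indeed, $g$ minus such a line has nonincreasing increments and vanishes at two consecutive points, so it is nowhere positive.) Every line can be written as $k\mapsto ak+b(r-k)$. Thus

$$
w(S)=\min_j\ \bigl(a_j|S|+b_j|e\setminus S|\bigr) \tag{3}
$$

for finitely many pairs $(a_j,b_j)$.

As long as some pair is at least another in both coordinates, delete it; this preserves (3). The remaining pairs can be numbered so that

$$
a_0>a_1>\dots>a_m,\qquad b_0<b_1<\dots<b_m .
$$

Taking $S=e$ and $S=\emptyset$ in (3) gives $a_m=0$ and $b_0=0$.

**The gadget.** Take auxiliary vertices $z_1,\dots,z_m$ and the following arcs.

| Arc | Weight | Range |
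|---|---|---|
| $v\to z_i$ | $a_{i-1}-a_i$ | $v\in e,\ 1\le i\le m$ |
| $z_i\to v$ | $b_i-b_{i-1}$ | $v\in e,\ 1\le i\le m$ |
| $z_{i+1}\to z_i$ | $\infty$ | $1\le i<m$ |

The value $\operatorname{cut}(S\cup A)$ is finite only when $A=\{z_1,\dots,z_j\}$ for some $0\le j\le m$. In that case

$$
\operatorname{cut}(S\cup A)
=|S|\sum_{i>j}(a_{i-1}-a_i)+|e\setminus S|\sum_{i\le j}(b_i-b_{i-1})
=a_j|S|+b_j|e\setminus S|.
$$

So the minimum in (1) is the minimum in (3).

### Necessity

Suppose a gadget models $w$. Let $T$ and $U$ be optimal for $S$ and $S'$. An arc that leaves $T\cap U$ or $T\cup U$ leaves at least one of $T$ and $U$. An arc that leaves both $T\cap U$ and $T\cup U$ leaves both $T$ and $U$. Hence

$$
w(S\cap S')+w(S\cup S')\le \operatorname{cut}(T\cap U)+\operatorname{cut}(T\cup U)\le \operatorname{cut}(T)+\operatorname{cut}(U)=w(S)+w(S').\qquad\blacksquare
$$

### Remarks

The construction uses only (3) and $w(\emptyset)=w(e)=0$. It turns any representation by $n$ lines into a gadget with at most $n-1$ auxiliary vertices. Two later refinements of [1] follow at once.

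*Size.* As observed in [3], $\lfloor r/2\rfloor+1$ lines suffice. Use the lines through the points at $\{0,1\},\{2,3\},\dots$, adding $\{r-1,r\}$ if $r$ is even. The gadget then has at most $\lfloor r/2\rfloor$ auxiliary vertices and $(2r+1)\lfloor r/2\rfloor$ arcs. The symmetric construction in [1] has the same arc bound and twice as many auxiliary vertices.

*Vertex weights* [4]. Let $w(S)=g(\gamma(S))$, where $\gamma(S)=\sum_{v\in S}\gamma_v$ with all $\gamma_v>0$, and $g$ is concave on $[0,\gamma(e)]$ and zero at both ends. Take the lines through consecutive points $(x,g(x))$, as $x$ ranges over the values $\gamma(S)$, and write them as $ax+b(\gamma(e)-x)$. Multiplying the weights of the arcs at $v$ by $\gamma_v$ gives a gadget for $w$, by the same computation.

## 4. The minimum number of auxiliary vertices

This section is not needed for Theorem 1.

Let $w(S)=g(|S|)$ be a submodular splitting function, so that $\kappa_k\ge0$ for $0<k<r$. Put

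$$
\kappa=\min_{0<k<r}\kappa_k,\qquad K=\{k:\ 0<k<r,\ \kappa_k>\kappa\}.
$$

**Theorem 2.** *Let $n_1,\dots,n_p$ be the lengths of the maximal runs of consecutive integers in $K$. The minimum number of auxiliary vertices in a gadget modeling $w$ is*

$$
\tau=\sum_{i=1}^p\lceil n_i/2\rceil .
$$

*It is attained by a gadget from Section 3 together with a uniformly weighted clique on $e$.*

**Proof.** Call $I\subseteq\{1,\dots,r\}$ a *cover* if the pairs $\{i-1,i\}$ with $i\in I$ together contain $K$. A pair meets at most one run, and a run of length $n$ needs exactly $\lceil n/2\rceil$ pairs. So $\tau$ is the least size of a cover.

**Upper bound.** Let $h(k)=g(k)-\frac{\kappa}{2}k(r-k)$. Then $h(0)=h(r)=0$ and

$$
2h(k)-h(k-1)-h(k+1)=\kappa_k-\kappa .
$$

The right side is nonnegative, so $h$ is concave. It is zero for $k\notin K$.

Take a cover $I$ of size $\tau$, and break the sequence $0,1,\dots,r$ between $i-1$ and $i$ for each $i\in I$. This gives $\tau+1$ intervals, and every element of $K$ is an endpoint of its interval. On each interval, $h$ therefore agrees with one of the lines through consecutive points of its graph. These lines lie above $h$, so $h$ is a minimum of at most $\tau+1$ lines.

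By Section 3, $h(|S|)$ is modeled with at most $\tau$ auxiliary vertices. Add an arc $u\to v$ of weight $\kappa/2$ for every ordered pair of distinct $u,v\in e$. This adds $\frac{\kappa}{2}|S|\,|e\setminus S|$ to each $\operatorname{cut}(S\cup A)$, so the new gadget models $w$.

**Lower bound.** Take any gadget modeling $w$, with auxiliary set $Z$. By Section 1 we may assume its weights are finite. For disjoint sets $X$ and $Y$, let $d(X,Y)$ be the total weight of the arcs between them, in both directions. Then

$$
\operatorname{cut}(T)+\operatorname{cut}(U)=\operatorname{cut}(T\cap U)+\operatorname{cut}(T\cup U)+d(T\setminus U,\ U\setminus T). \tag{4}
$$

To check this, write each cut as the weight of the arcs with tail in the set, minus the weight of the arcs with both ends in it. The tail terms cancel. The arcs inside $T\cup U$ but inside neither $T$ nor $U$ give the last term.

*(a) For distinct $u,v\in e$ we have $d(\{u\},\{v\})\le\kappa$.*

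Choose $k$ with $\kappa_k=\kappa$ and a set $R\subseteq e\setminus\{u,v\}$ of size $k-1$. Let $T$ and $U$ be optimal for $R\cup\{u\}$ and $R\cup\{v\}$. Then (4) gives

$$
2g(k)\ge g(k-1)+g(k+1)+d(\{u\},\{v\}).
$$

*(b) Write $e=\{v_1,\dots,v_r\}$ and $S_k=\{v_1,\dots,v_k\}$. There are sets $T_0\subseteq\dots\subseteq T_r$ with $T_k$ optimal for $S_k$.*

This is the familiar monotonicity of minimizers [10, 11]. Start with any $T_0$ optimal for $\emptyset$. Given $T_{k-1}$, let $U$ be optimal for $S_k$. Since $T_{k-1}\cap U$ meets $e$ in $S_{k-1}$, we have $\operatorname{cut}(T_{k-1}\cap U)\ge\operatorname{cut}(T_{k-1})$. By (4), $\operatorname{cut}(T_{k-1}\cup U)\le\operatorname{cut}(U)$. So we may take $T_k=T_{k-1}\cup U$.

*(c) The set $I=\{i:\ T_{i-1}\cap Z\ne T_i\cap Z\}$ is a cover.*

Suppose $0<k<r$ and neither $k$ nor $k+1$ lies in $I$. Put $T=T_{k-1}\cup\{v_k\}$ and $U=T_{k-1}\cup\{v_{k+1}\}$. Then $T\cap U=T_{k-1}$ and $T\cup U=T_{k+1}$, so (4) gives

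$$
2g(k)\le\operatorname{cut}(T)+\operatorname{cut}(U)=g(k-1)+g(k+1)+d(\{v_k\},\{v_{k+1}\}).
$$

By (a), $\kappa_k\le\kappa$, so $k\notin K$. This proves (c).

Each $i\in I$ adds a new auxiliary vertex to the increasing chain in (b). Hence $|Z|\ge|I|\ge\tau$. $\blacksquare$

**Examples.** The all-or-nothing function has $g(k)=1$ for $0<k<r$. For $r\ge4$ we get $K=\{1,r-1\}$ and $\tau=2$, so Lawler's gadget [12] has the fewest possible auxiliary vertices.

For even $r\ge4$, take the symmetric function $g(k)=k(r-k)+(k\bmod 2)$. It has $\kappa_k=4$ for odd $k$ and $\kappa_k=0$ for even $k$, so it needs $r/2$ auxiliary vertices. Thus the bound $\lfloor r/2\rfloor$ cannot be improved in general, whatever gadgets are used.
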